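# Groups of points and ℓ-torsion of abelian varieties over finite fields: the classification in every isogeny class

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every isogeny class of abelian varieties over a finite field $k$, we determine which groups occur as $A(k)$, and which group schemes occur as $A[\ell]$ for $\ell\ne\operatorname{char}k$. Both answers are given by the integer spectra of weighted sums of orthogonal projections. The ranks of the projections are the multiplicities of the roots of the Weil polynomial, and the weights are read off from Newton polygons. We also express the answers by explicit linear inequalities.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$. By Tate [Ta], the isogeny class of an abelian variety over $k$ is determined by its Weil polynomial $f$. We consider two questions about the varieties $A$ in a given class.

1. Which groups occur as $A(k)$?
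2. For a prime $\ell\neq p$, which group schemes occur as $A[\ell]$?

### Previous results

Question 1 was answered for elliptic curves by Tsfasman [Ts], Rück [Rü] and Voloch [Vo]. Rybakov answered it for squarefree $f$, where the condition is that a Newton polygon lie on or above a Hodge polygon [R1]. He also treated surfaces [R2] and some further families, such as $f=P^rQ^s$ with $Q\mid P$ and $\deg P\le2$ [R3]. Kotelnikova [Ko] completed dimension three, using the Green–Klein theorem and Horn's inequalities.

Question 2 was answered by Rybakov [R4] for squarefree $f$ and for surfaces. He reduced it to a problem of lifting nilpotent matrices, and obtained partial results for multiple roots by matrix factorizations.

The related nonemptiness results for generalized affine Springer fibers [KV, Ch, H2], and Yun's results on reduction types [Yu], concern regular semisimple elements. For $GL_n$ this is again the squarefree case. To my knowledge, no general answer was known to Question 1 in dimension at least four, or to Question 2 in dimension at least three.

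### Results

We answer both questions with no restriction on $f$, $q$ or the dimension.

A *weighted list* is a finite list $D=((a_1,m_1),\dots,(a_s,m_s))$ with $a_i\in\mathbb Q_{\ge0}$ and $m_i\in\mathbb Z_{>0}$. Repetitions are allowed. Put $n=\sum m_i$.

**Definition.** $\mathcal P(D)$ is the set of integer partitions $\mu=(\mu_1\ge\dots\ge\mu_n\ge0)$ that are the spectrum of
$$a_1P_1+\dots+a_sP_s$$
for some orthogonal projections $P_i$ of rank $m_i$ on $\mathbb C^n$.

Partitions are identified up to trailing zeros. We write $s_\mu$ for a Schur function and $(a^m)$ for the partition with $m$ parts equal to $a$.

**Proposition 1.1.** *Let $N\geq 1$ be an integer with all $Na_i\in\mathbb Z$. For a partition $\mu$ with at most $n$ parts, the following are equivalent.*

1. $\mu\in\mathcal P(D)$.
2. *$s_{N\mu}$ occurs in $\prod_i s_{((Na_i)^{m_i})}$.*
3. *We have $\sum\mu_j=\sum a_im_i$. Moreover, for all integers $0\le r_i\le m_i$, with $r=\sum r_i$, and every $s_\nu$ occurring in $\prod_i s_{((m_i-r_i)^{r_i})}$,*
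$$\sum_{j=1}^r\mu_{\,n-r+j-\nu_j}\ \le\ \sum_i r_ia_i.\tag{1.1}$$

The *type* of the group $\bigoplus_j\mathbb Z/\ell^{\mu_j}$ is the partition $\mu$. Normalize the valuation on $\overline{\mathbb Q}_\ell$ by $v_\ell(\ell)=1$.

**Theorem A (groups of points).** *Let $f$ be the Weil polynomial of an abelian variety over $k$. For a prime $\ell$, let $\alpha_i\in\overline{\mathbb Q}_\ell$ be the distinct roots of $f$, with multiplicities $m_i$, and put*
$$D_\ell=\big((v_\ell(1-\alpha_i),\,m_i)\big)_i .$$
*A finite abelian group is isomorphic to $A(k)$ for some $A$ with Weil polynomial $f$ if and only if, for every prime $\ell$ including $p$, the type of its $\ell$-primary part lies in $\mathcal P(D_\ell)$.*

Now let $\ell\ne p$. The étale group scheme $A[\ell]$ is equivalent to the $\mathbb F_\ell[t]$-module $A[\ell](\bar k)$, where $t$ acts as Frobenius. Write $f=\prod f_i^{m_i}$ with distinct monic irreducible $f_i\in\mathbb Z_\ell[t]$. Then $f_i\equiv\phi_i^{d_i}\pmod\ell$ with $\phi_i$ monic irreducible. Choose a monic lift $\tilde\phi_i$ of $\phi_i$ and a root $\alpha_i$ of $f_i$, and put
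$$e_i=d_i\cdot\min\{1,\ v_\ell(\tilde\phi_i(\alpha_i))\}.$$
This is a positive integer, independent of the choices. For a monic irreducible factor $\phi$ of $f\bmod\ell$, let $D_\phi$ consist of $e_i$ copies of $(d_i/e_i,m_i)$ for each $i$ with $\phi_i=\phi$.

**Theorem B (ℓ-torsion).** *As $A$ runs through the isogeny class, the modules $A[\ell](\bar k)$ are exactly*
$$\bigoplus_\phi\bigoplus_j\mathbb F_\ell[t]/(\phi^{\mu(\phi)_j}),\qquad \mu(\phi)\in\mathcal P(D_\phi).$$
*They can be prescribed independently at finitely many primes $\ell\neq p$.*

If all $m_i=1$, then $\nu=\emptyset$ in (1.1), and we recover the polygon criteria of [R1, R4]. If all $m_i\le2$, then $\nu$ runs over all partitions of $\#\{i:(r_i,m_i)=(1,2)\}$. Section 7 gives examples.

### Method

Both theorems follow from Theorem C below. It determines the Smith normal forms, and the nilpotent reductions, of the integral matrices in a similarity class over any complete discretely valued field. In particular it solves the lifting problem of [R4, §2].

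The Green–Klein theorem, used as in [Ko], reduces everything to a power of one irreducible polynomial. That case is the real difficulty, and it needs two further steps.

For Smith forms, we show that the answer does not change when the ground field is extended (§3). This adapts the use of generic filtrations by Fontaine and Rapoport [FR] and Laffaille's construction of strongly divisible lattices [La]. A related fixed-point argument appears in [KLM].

For reductions, we move the problem to equal characteristic (§4), where the operator and the uniformizer can exchange roles (§5). The move uses Deligne–Lusztig reduction and a theorem of He and Nie, tools which He [H2] applied to regular semisimple classes.

## 2. The local theorem

Let $K$ be a complete discretely valued field, with ring of integers $O$, uniformizer $\pi$ and residue field $\kappa$. Extend the valuation $v$, normalized by $v(\pi)=1$, to $\bar K$. The module $\bigoplus O/\pi^{\mu_j}$ has *type* $\mu$. For lattices $M$ and $hM$ in the same space, put $[M:hM]=v(\det h)$.

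Let $\gamma$ be an endomorphism of an $n$-dimensional $K$-space $V$, with characteristic polynomial in $O[t]$. Let $L$ run over the $\gamma$-stable lattices in $V$.

- If $\gamma$ is invertible, $\mathcal S(\gamma)$ is the set of types of $L/\gamma L$.
- If $\gamma$ is topologically nilpotent, $\mathcal J(\gamma)$ is the set of Jordan types of $\gamma$ on $L/\pi L$.

For $g\in K[t]$ monic irreducible and $j\ge1$, we have
$$\ker g(\gamma)^j/\ker g(\gamma)^{j-1}\cong(K[t]/g)^m$$
for some $m$. Record the pair $(g,m)$ whenever $m>0$. The resulting pairs $(g_1,m_1),\dots,(g_s,m_s)$ are the *blocks* of $\gamma$. If $\gamma$ is semisimple, the $g_i$ are distinct and its characteristic polynomial is $\prod g_i^{m_i}$. Put $d_i=\deg g_i$.

**Theorem C.**

(a) *If $\gamma$ is invertible, then $\mathcal S(\gamma)=\mathcal P(D(\gamma))$, where $D(\gamma)$ consists of $d_i$ copies of $(v(g_i(0))/d_i,\ m_i)$ for each $i$.*

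(b) *If $\gamma$ is topologically nilpotent, put $e_i=\min\{d_i,v(g_i(0))\}$. Then $\mathcal J(\gamma)=\mathcal P(D^\vee(\gamma))$, where $D^\vee(\gamma)$ consists of $e_i$ copies of $(d_i/e_i,\ m_i)$ for each $i$.*

Let $h_1,h_2,\dots$ be the invariant factors of $\gamma$ over $K[t]$, with $h_{j+1}\mid h_j$. Then $\prod_{m_i=m}g_i=h_m/h_{m+1}$. Therefore
$$D(\gamma)=\big((v(\theta),m):\ m\ge1,\ \theta\text{ a root of }h_m/h_{m+1}\big),\tag{2.1}$$
where roots are counted with multiplicity. In particular, extending $K$ changes $D(\gamma)$ only through the normalization of $v$.

We use two standard theorems.

**(GK)** (Green–Klein; [Kl], [Fu, §2].) Over any discrete valuation ring, a module of type $\mu$ has a filtration with successive quotients of types $\mu^1,\dots,\mu^s$ if and only if $s_\mu$ occurs in $\prod s_{\mu^i}$.

**(KKT)** (Klyachko [Ky], Knutson–Tao [KT]; see [Fu] for any number of summands.) For partitions with at most $n$ parts, $s_\mu$ occurs in $\prod s_{\mu^i}$ if and only if some Hermitian $n\times n$ matrices with spectra $\mu^i$ have a sum with spectrum $\mu$.

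For sets $X_i$ of partitions, let $X_1*\dots*X_s$ be the set of $\mu$ such that $s_\mu$ occurs in some product $\prod s_{\mu^i}$ with $\mu^i\in X_i$.

**Lemma 2.1.** *Let $\gamma_i$ be multiplication by $t$ on $(K[t]/g_i)^{m_i}$. Whenever the left side is defined,*
$$\mathcal S(\gamma)=\mathcal S(\gamma_1)*\dots*\mathcal S(\gamma_s),\qquad \mathcal J(\gamma)=\mathcal J(\gamma_1)*\dots*\mathcal J(\gamma_s).$$

*Proof.* List the blocks with the same $g$ consecutively, in order of increasing $j$. Then $V$ has a stable filtration whose quotients are the $\gamma_i$. A stable lattice $L$ inherits a filtration whose quotients are stable lattices $L_i$. By the snake lemma, $L/\gamma L$ is filtered by the $L_i/\gamma L_i$, and $L/\pi L$ by the $L_i/\pi L_i$. Now (GK), over $O$ and over $\kappa[[t]]$ respectively, gives both inclusions $\subset$.

Conversely, let $s_\mu$ occur in $\prod s_{\mu^i}$, and choose integral matrices $C_i$ of $\gamma_i$ realizing $\mu^i$. Let $\mathbb A$ be the affine space of block upper triangular matrices with diagonal blocks $C_i$. By (GK) there is a module of type $\mu$ filtered with quotients of types $\mu^i$. It gives an integral $C\in\mathbb A(K)$ realizing $\mu$. For $\mathcal S$, this is the horseshoe lemma. For $\mathcal J$, write the action of $t$ as a block triangular matrix over $\kappa$ with diagonal blocks $C_i\bmod\pi$, and lift its other entries.

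All matrices $\pi$-adically close to $C$ also realize $\mu$, and they are Zariski dense in $\mathbb A$. It remains to see that a Zariski-general $C'\in\mathbb A(K)$ is similar to $\gamma$.

Fix $g$ and $j$. Consider the $C'$-stable subspace spanned by all blocks up to the $j$-th block belonging to $g$ (or the last such block, if there are fewer than $j$). Its $g$-primary part is killed by $g^j$. Hence
$$\dim\ker g(C')^j\ge\dim\ker g(\gamma)^j .$$
Equality for all $g,j$ is therefore a Zariski-open condition, and it is equivalent to similarity with $\gamma$. It holds for some $C'$, since $\gamma$ has a matrix in $\mathbb A(K)$. ∎

## 3. Smith forms

Let $\gamma$ be invertible. Fix a partition $\mu$ with at most $n$ parts, and put $\bar V=V\otimes\bar K$. For a complete flag $E=(E_1\subset\dots\subset E_n=\bar V)$ and a subspace $U\subset\bar V$, put
$$\deg_EU=\sum_{i=1}^n(\mu_i-\mu_{i+1})\dim(U\cap E_i).$$
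This is the sum of the $\mu_i$ over the *jumps* of $U$, that is, over the $i$ with $U\cap E_i\ne U\cap E_{i-1}$.

Call $E$ *$\mu$-admissible* if
$$\deg_EU\le v(\det\gamma|_U)$$
for every $\gamma$-stable $U\subset\bar V$, with equality for $U=\bar V$.

**Lemma 3.1.** *The $\mu$-admissible flags form a Zariski-open set.*

*Proof.* The equality for $\bar V$ does not depend on $E$. The pair $(\dim U,\det\gamma|_U)$ takes finitely many values on stable subspaces. Each value defines a closed subset of a Grassmannian. The function $\deg_EU$ is upper semicontinuous in $(E,U)$. So the pairs violating the inequality form a closed set, and its projection to the flag variety is closed. ∎

**Proposition 3.2.** *We have $\mu\in\mathcal S(\gamma)$ if and only if $\bar V$ has a $\mu$-admissible flag.*

*Proof.* Suppose that $E$ is defined over a finite extension $K'$ of $K$, with ring of integers $O'$. For a finitely generated $O'$-submodule $M\subset V\otimes K'$, put
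$$\Phi M=\gamma\sum_i\pi^{-\mu_i}(M\cap E_i).$$
The operation $\Phi$ preserves inclusions.

Let $U$ be the span of $M$. Choose a basis $(b_j)$ of $M$, indexed by the jumps of $U$, such that $M\cap E_i$ is spanned by the $b_j$ with $j\le i$. Since $\mu$ is decreasing, the vectors $\pi^{-\mu_j}\gamma b_j$ form a basis of $\Phi M$. If $U$ is $\gamma$-stable, it follows that
$$[M:\Phi M]=v(\det\gamma|_U)-\deg_EU.\tag{3.1}$$

*Necessity.* Suppose that $L/\gamma L$ has type $\mu$. Then $L$ has a basis $(b_i)$ such that $(\pi^{-\mu_i}\gamma b_i)$ is also a basis. Let $E_i$ be the span of $b_1,\dots,b_i$.

Let $U$ be a stable subspace, defined over some $K'$, and put $L'=L\otimes O'$. Then $\Phi L'=L'$, so $\Phi(L'\cap U)\subset L'\cap U$. By (3.1), $E$ is admissible.

*Sufficiency.* Since $K$ is infinite, the $K$-rational flags are Zariski dense. By Lemma 3.1 we may choose an admissible $E$ defined over $K$, and take $K'=K$. It suffices to find a lattice $L\subset V$ with $\Phi L=L$. Such a lattice has bases $(b_i)$ and $(\pi^{-\mu_i}\gamma b_i)$, so it is stable and $L/\gamma L$ has type $\mu$.

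By (3.1), $[L:\Phi L]=0$ for every lattice $L$. Put
$$\varepsilon(L)=[L+\Phi L:L]=[\Phi L:L\cap\Phi L]\in\mathbb Z_{\ge0}.$$
Choose a lattice $M_0$ minimizing $\varepsilon$, and define $M_{j+1}=M_j\cap\Phi M_j$. Then $M_{j+1}+\Phi M_{j+1}\subset\Phi M_j$, so
$$\varepsilon(M_{j+1})\le[\Phi M_j:M_{j+1}]=\varepsilon(M_j).$$
By minimality and induction, equality holds for every $j$. Hence $M_{j+1}+\Phi M_{j+1}=\Phi M_j$. Adding $M_0$ to both sides and iterating gives
$$M_0+\Phi M_j=M_0+\Phi M_0\qquad(j\ge0).\tag{3.2}$$

Let $M=\bigcap_jM_j$. Chevalley's lemma says that a decreasing sequence of submodules of a finite module over a complete noetherian local ring converges adically to its intersection. Apply it to each sequence $(M_j\cap E_i)_j$. For every $c$ we obtain
$$\Phi M_j\subset\Phi M+\pi^cM_0\qquad(j\gg0).$$
Combine this with $M\subset\Phi M_j$ and with (3.2), and let $c\to\infty$. This gives
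$$M\subset\Phi M,\qquad \Phi M_0\subset M_0+\Phi M.$$

The first inclusion shows that the span $U$ of $M$ satisfies $U\subset\gamma U$, so $U$ is stable. Admissibility and (3.1) give $[M:\Phi M]\ge0$, which forces $\Phi M=M$. This also holds if $M=0$. The second inclusion now gives $\Phi M_0\subset M_0$. Since $[M_0:\Phi M_0]=0$, we have $\Phi M_0=M_0$. ∎

**Proof of Theorem C(a).** Let $K'/K$ be a finite extension containing the eigenvalues of $\gamma$, with ramification index $N$. Its normalized valuation is $Nv$. Admissibility is a condition over $\bar K$, and it is unchanged when $\mu$ and $v$ are both multiplied by $N$. By Proposition 3.2,
$$\mu\in\mathcal S(\gamma)\iff N\mu\in\mathcal S(\gamma_{K'}).$$

By (2.1), the blocks of $\gamma_{K'}$ are pairs $(t-\theta,m)$, one for each entry $(v(\theta),m)$ of $D(\gamma)$. Such a block is a scalar operator, whose only cokernel type is $((Nv(\theta))^m)$. By Lemma 2.1, $N\mu\in\mathcal S(\gamma_{K'})$ if and only if $s_{N\mu}$ occurs in $\prod s_{((Nv(\theta))^m)}$. By (KKT), this means $\mu\in\mathcal P(D(\gamma))$. ∎

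**Proof of Proposition 1.1.** Conditions (1) and (2) are equivalent by (KKT).

Over $K=\mathbb C((z))$, take a diagonal $\gamma$ with distinct eigenvalues of valuations $Na_i$ and eigenspaces $V_i$ of dimensions $m_i$. By Lemma 2.1, condition (2) says that $N\mu\in\mathcal S(\gamma)$. By Lemma 3.1 and Proposition 3.2, this says that a general flag $E$ is $N\mu$-admissible. Divide the admissibility conditions by $N$. The equality for $\bar V$ becomes $\sum\mu_j=\sum a_im_i$.

The stable subspaces of dimension $r$ form the subvarieties
$$X=\prod_i\mathrm{Gr}(r_i,V_i)\subset\mathrm{Gr}(r,V),\qquad \sum r_i=r.$$
On $X$, the required inequality is $\deg_EU\le\sum r_ia_i$. We compute the maximum of $\deg_E$ on $X$.

On the Schubert variety
$$\Omega_\lambda(E)=\{U:\dim(U\cap E_{n-r+j-\lambda_j})\ge j\text{ for all }j\}$$
we have $\deg_EU\ge\mu[\lambda]:=\sum_j\mu_{n-r+j-\lambda_j}$, with equality on its open cell. By Kleiman's transversality theorem [Km], for general $E$ the variety $X$ meets $\Omega_\lambda(E)$ if and only if $[X]\cdot\sigma_\lambda\ne0$. Here $\sigma_\lambda$ is the Schubert class.

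The tautological bundle restricts on $X$ to the sum of the tautological bundles of the factors. By the coproduct formula for Schur functions, $\int_X\sigma_\nu$ is the coefficient $c_\nu$ of $s_\nu$ in $\prod s_{((m_i-r_i)^{r_i})}$. Thus $[X]=\sum c_\nu\sigma_{\nu^\vee}$, where $\nu^\vee$ is the complementary partition. So $[X]\cdot\sigma_\lambda\ne0$ exactly when $\lambda\subset\nu$ for some $\nu$ with $c_\nu>0$.

Since $\mu[\lambda]$ is nondecreasing in $\lambda$, the maximum of $\deg_E$ on $X$ is $\max\{\mu[\nu]:c_\nu>0\}$. This gives (3). ∎

**Corollary 3.3.** *Let $d_i,e_i,m_i$ be positive integers, and let $D_i$ consist of $e_i$ copies of $(d_i/e_i,m_i)$. If $D$ is the concatenation of the $D_i$, then $\mathcal P(D)=\mathcal P(D_1)*\dots*\mathcal P(D_s)$.*

*Proof.* Over $K=\mathbb Q((z))$, put $g_i=t^{e_i}-p_iz^{d_i}$ with distinct primes $p_i$. Each $g_i$ is irreducible: over $\mathbb Q((z^{1/e_i}))$ it rescales to $t^{e_i}-p_i$, which is irreducible over the residue field. Apply Lemma 2.1 and Theorem C(a) to $\bigoplus(K[t]/g_i)^{m_i}$ and its summands. ∎

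## 4. Changing the field

### 4.1. Iwahori double cosets

Let $\widetilde W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$. Let $\tau(i)=i+1$. For $n\ge2$, the simple reflection $s_i$, $i\in\mathbb Z/n$, exchanges $i-1$ and $i$ periodically. Write $|w|$ for the length. The elements of length zero are the powers of $\tau$, and $\tau s_i\tau^{-1}=s_{i+1}$.

Extend a basis $\epsilon_0,\dots,\epsilon_{n-1}$ of $V$ by $\epsilon_{i+n}=\pi\epsilon_i$, and let $\widetilde W$ act by $w\epsilon_i=\epsilon_{w(i)}$. Then $\tau^n=\pi$.

A *chain* is a sequence of lattices $(L_i)_{i\in\mathbb Z}$ with $L_i\supset L_{i+1}$, $[L_i:L_{i+1}]=1$ and $L_{i+n}=\pi L_i$. The group $GL(V)$ acts transitively on chains. Let $I$ be the stabilizer of the standard chain $L_i=\sum_{j\ge i}O\epsilon_j$. We have the Iwahori–Bruhat decomposition $GL(V)=\bigsqcup_wIwI$, with the usual rule
$$IsI\cdot IwI=\begin{cases}IswI&\text{if }|sw|>|w|,\\ IswI\cup IwI&\text{if }|sw|<|w|,\end{cases}$$
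for a simple reflection $s$, and similarly on the right.

The *position* of $\gamma\in GL(V)$ relative to the translate of the standard chain by $h$ is the $w$ with $h^{-1}\gamma h\in IwI$. For any chain $(L_i)$, it is characterized by
$$[\gamma L_i+L_j:L_j]=\#\{k\ge i:w(k)<j\}\qquad(i,j\in\mathbb Z).\tag{4.1}$$
Let $\mathcal W(\gamma)$ be the set of all positions of $\gamma$. Equivalently, it is the set of $w$ such that the conjugacy class of $\gamma$ meets $IwI$.

**Lemma 4.1.** *Let $\gamma,\gamma'$ be invertible, topologically nilpotent operators in dimension $n$, over possibly different fields. If $\mathcal W(\gamma)=\mathcal W(\gamma')$, then $\mathcal J(\gamma)=\mathcal J(\gamma')$.*

*Proof.* Let $\gamma$ have Jordan type $\mu$ on $L/\pi L$. Order a Jordan basis $\gamma^jv_k$, $0\le j<\mu_k$, lexicographically by $(j,k)$. The span of the basis vectors with index $\ge(j,k)$ is mapped onto the span of those with index $\ge(j+1,k)$. These spans lift to a chain with $L_0=L$ and
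$$\gamma L_i+L_n=L_{\sigma(i)}\qquad(0\le i\le n)$$
for some map $\sigma$ from $\{0,\dots,n\}$ to itself.

These identities are equivalent to
$$[\gamma L_i+L_{\sigma(i)}:L_{\sigma(i)}]=0,\qquad[\gamma L_i+L_n:L_n]=n-\sigma(i).$$
By (4.1), they also hold for $\gamma'$ and a chain $(L_i')$ giving the same position. So $L'_0$ is stable, and the $j$-th powers of both reductions have rank $n-\sigma^j(0)$. Thus $\mu\in\mathcal J(\gamma')$. The other inclusion follows by symmetry. ∎

**Lemma 4.2** (Deligne–Lusztig reduction). *Let $s$ be a simple reflection.*

(i) *If $|sws|=|w|$, then $w\in\mathcal W(\gamma)$ if and only if $sws\in\mathcal W(\gamma)$.*

(ii) *If $|sws|<|w|$, then $w\in\mathcal W(\gamma)$ if and only if $sws\in\mathcal W(\gamma)$ or $sw\in\mathcal W(\gamma)$.*

*Proof.* If $sws\neq w$, then $|sw|<|w|$ or $|ws|<|w|$, by [DL, Lemma 1.6.4]. In case (ii) both hold. By symmetry assume $|sw|<|w|$, so that $IwI=IsI\cdot IswI$. A conjugacy class meets a product $XY$ if and only if it meets $YX$. The product $IswI\cdot IsI$ equals $IswsI$ in case (i), and $IswsI\cup IswI$ in case (ii). ∎

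We use the following theorem of He and Nie [HN], in the form given in [H1, Theorem 2.3].

**(HN)** Every element of $\widetilde W$ can be transformed, by successive conjugations by simple reflections that never increase the length, into an element $ux$ of minimal length in its conjugacy class such that:

- $u\in W_J$, where $W_J$ is a finite group generated by a set $J$ of simple reflections;
- $xJx^{-1}=J$, and $x$ is the shortest element of $W_Jx=xW_J$;
- $|x^j|=j|x|$ for all $j\ge0$.

The cited statement applies to $\widetilde W/\langle\tau^n\rangle$, the group attached to $PGL_n$. It lifts to $\widetilde W$ because $\tau^n$ is central and has length zero.

### 4.2. The comparison theorem

Let $g=\sum c_it^{d-i}\in O[t]$ be monic of degree $d$. Say that $g$ has *slope* $a/b$, for coprime positive integers $a,b$, if all its roots have valuation $a/b$. Then $d=bh$ and $v(g(0))=ah$ for an integer $h$, and $v(c_i)\ge ia/b$. Its *residual polynomial* is
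$$\rho(Y)=\sum_{j=0}^h\overline{c_{jb}\pi^{-ja}}\;Y^{h-j}\in\kappa[Y].$$
It is monic, and $\rho(0)\ne0$.

**Theorem 4.3.** *Let $K,K'$ be complete discretely valued fields with the same residue field $\kappa$, and with chosen uniformizers. Let $g,g'$ be monic polynomials over them with the same slope $a/b$ and the same residual polynomial $\rho=\chi^c$, where $\chi$ is irreducible. Let $\gamma,\gamma'$ be multiplication by $t$ on $V=(K[t]/g)^m$ and $V'=(K'[t]/g')^m$. Then $\mathcal W(\gamma)=\mathcal W(\gamma')$.*

The polynomials $g,g'$ need not be irreducible or separable.

*Proof.* Put $H=hm$. Then $n=bH$ and $v(\det\gamma)=aH$. The case $n=1$ is trivial, so assume $n\ge2$.

**Step 1: an auxiliary order.** Choose integers $a_0,b_0$ with $aa_0+bb_0=1$. In $K[\gamma]=K[t]/g$, put
$$\varpi=\gamma^{a_0}\pi^{b_0},\qquad y=\gamma^b\pi^{-a}.$$
Then
$$\gamma=\varpi^ay^{b_0},\qquad\pi=\varpi^by^{-a_0}.\tag{4.2}$$
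The eigenvalues of $\varpi$ have valuation $1/b$, and those of $y$ are units. So $R=O[\varpi,y,y^{-1}]$ is a lattice in $K[t]/g$, and $[R:\varpi R]=d/b=h$.

Consider the identity $\sum c_i\pi^{-ah}\gamma^{d-i}=0$. By (4.2), its $i$-th term, if nonzero, is a unit of $R$ times $\varpi^{bv(c_i)-ai}$. If $b\nmid i$, this lies in $\varpi R$. If $i=jb$, the term equals $c_{jb}\pi^{-ja}y^{h-j}$. Hence $\rho(y)=0$ in $R/\varpi R$. Comparing lengths gives
$$R/\varpi R\cong\Lambda:=\kappa[Y]/(\chi^c),\qquad y\mapsto Y.\tag{4.3}$$
Define $\varpi',y',R'$ over $K'$ using the same $a_0,b_0$. They also satisfy (4.2) and (4.3).

**Step 2: reduction to minimal length.** We show by induction on $|w|$ that $w$ lies in both of $\mathcal W(\gamma),\mathcal W(\gamma')$ or in neither. Apply (HN) to $w$. If the length drops at some conjugation, Lemma 4.2 and the induction hypothesis finish the argument. Otherwise, Lemma 4.2(i) lets us assume that $w=ux$ is as in (HN).

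By symmetry, it suffices to assume $w\in\mathcal W(\gamma)$ and prove $w\in\mathcal W(\gamma')$. Choose the basis of $V$ so that $\gamma\in IwI$, and let $(L_i)$ be the standard chain.

**Step 3: $x$ has length zero.** Let $P_J$ be the group $IW_JI$. The conditions on $x$ give $P_JxI=IW_JxI=IxP_J$ and $IxIx^jI=Ix^{j+1}I$. By induction,
$$\gamma^j\in(P_JxI)^j\subset P_Jx^jI=IW_Jx^jI.$$
So $y^j=\pi^{-aj}\gamma^{bj}$ lies in a double coset of length at least $bj|x|-\max_{u_0\in W_J}|u_0|$. But all powers of $y$ preserve the lattice $R^m$, so they lie in finitely many double cosets. Therefore $|x|=0$. Taking valuations of determinants gives $x=\tau^{aH}$.

**Step 4: the position of $y$ is a Coxeter element.** Regard $J$ as the set of $i\in\mathbb Z$ with $s_i\in J$. It is a proper subset of $\mathbb Z$. It is invariant under translation by $aH$ and $bH$, hence by $H$. Shrink $J$ to the union of those classes modulo $H$ that occur in a reduced word for $u$. We claim that each class occurs exactly once.

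Choose $i_0\notin J$. Let $W_0$ be generated by the $s_i$ with $i\in J$ and $i_0<i<i_0+H$. It is a product of symmetric groups, with one simple generator for each class in $J$. The group $W_J$ is the direct product of the groups $x^jW_0x^{-j}$ for $0\le j<b$.

Write $u=\prod_jx^ju_jx^{-j}$ with $u_j\in W_0$. Move the last factor of $u$ past $x$, and then to the front by conjugation. Repeating this shows that $ux$ is conjugate to $u_*x$, where $u_*=u_{b-1}\cdots u_0\in W_0$.

For $\xi\in W_0$, the element $\prod_jx^j\xi x^{-j}$ commutes with $x$, because $x^b$ is central. Conjugating by it replaces $u_*$ by $\xi u_*\xi^{-1}$. Every element of $W_0$ is conjugate to a product of distinct simple reflections. Since $w$ has minimal length in its class, $|u|=|w|$ is at most the number of classes in $J$. This proves the claim.

It follows that
$$\hat u=u\,(xux^{-1})\cdots(x^{b-1}ux^{1-b})$$
contains each simple reflection of $W_J$ exactly once. That is, $\hat u$ is a Coxeter element of $W_J$. Now $w^b=\hat u\pi^a$ has length $b|w|$, so $(IwI)^b=Iw^bI$. Hence $y\in I\hat uI$.

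**Step 5: the graded pieces are cyclic.** For $i\notin J$, the group $W_J$ fixes $L_i$, and so $\gamma L_i=L_{i+aH}$. Also $\pi L_i=L_{i+bH}$. Therefore
$$\varpi L_i=L_{i+H},\qquad yL_i=L_i\qquad(i\notin J).$$
Let $i_0<i_1<\dots<i_r=i_0+H$ be the integers outside $J$ in $[i_0,i_0+H]$. By (4.3), each $G_k=L_{i_{k-1}}/L_{i_k}$ is a $\Lambda$-module.

By Step 4, $y$ acts on $G_k$ by a matrix in the Bruhat cell of a Coxeter element of $GL(G_k)$. Such a matrix has a cyclic vector. Indeed, any two Coxeter elements of a symmetric group are related by cyclic shifts of reduced words. As in Lemma 4.2(i), their cells meet the same conjugacy classes. The cell of the standard long cycle consists of unreduced Hessenberg matrices, which have a cyclic vector.

Thus $G_k\cong\Lambda/\chi^{l_k}$ with $1\le l_k\le c$. Counting dimensions gives $\sum l_k=cm$.

**Step 6: realizing these pieces over $K'$.** We claim that $\Lambda^m$ has a descending filtration with successive quotients $G_1,\dots,G_r$. It suffices to prove the following. If a $\Lambda$-module is the direct sum of a free module and a cyclic module, and has length at least $j$, where $1\le j\le c$, then it surjects onto $\Lambda/\chi^j$ with kernel of the same form.

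Let the cyclic summand be $\Lambda/\chi^i$, with $0\le i\le c$. If $i\ge j$, project this summand onto $\Lambda/\chi^j$. If $i<j$, the free part is nonzero, and we use
$$\Lambda\oplus\Lambda/\chi^i\to\Lambda/\chi^j,\qquad(\xi,\eta)\mapsto\xi-\chi^{j-i}\eta,$$
extended by zero on the other free summands. The kernel of the displayed map embeds in $\Lambda$ by the first projection, so it is cyclic. This proves the claim.

By (4.3), the filtration lifts to $R'$-lattices
$$R'^m=L'_{i_0}\supset L'_{i_1}\supset\dots\supset L'_{i_r}=\varpi'R'^m.$$
Define $L'_i$ for all $i\notin J$ by $L'_{i+H}=\varpi'L'_i$.

**Step 7: transporting the chain.** Choose $\Lambda$-isomorphisms $G_k\cong L'_{i_{k-1}}/L'_{i_k}$. Using $\varpi$ and $\varpi'$, extend them to all successive quotients of the families $(L_i)_{i\notin J}$ and $(L'_i)_{i\notin J}$. They intertwine $\varpi,y$ with $\varpi',y'$. By (4.2), they also intertwine $\gamma,\pi$ with $\gamma',\pi'$.

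Call a lattice *intermediate* if it lies between two consecutive members of the relevant family. Intermediate lattices are closed under sums. Our isomorphisms give a bijection $\psi$ from the intermediate lattices of $V$ to those of $V'$. It preserves inclusions, sums and indices, and it satisfies
$$\psi(\gamma M)=\gamma'\psi(M),\qquad\psi(\pi M)=\pi'\psi(M).$$
Every $L_i$ is intermediate. So $(\psi(L_i))_{i\in\mathbb Z}$ is a chain in $V'$. By (4.1), the position of $\gamma'$ relative to it is $w$. ∎

## 5. Jordan types: proof of Theorem C(b)

By Lemma 2.1 and Corollary 3.3, it suffices to treat one block. So let $V=(K[t]/g)^m$, where $g$ is irreducible of degree $d$ and $g\equiv t^d\pmod\pi$.

If $v(g(0))>d$, which includes the case $g=t$, replace $\gamma$ by $\gamma+\pi$. This changes neither the stable lattices nor the reductions, and it makes $v(g(0))=d$. We may therefore assume $e:=v(g(0))\le d$. We must show that $\mathcal J(\gamma)=\mathcal P(D)$, where $D$ consists of $e$ copies of $(d/e,m)$.

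The polynomial $g$ has slope $e/d=a/b$. The roots of its residual polynomial $\rho$ are the residues of the elements $\theta^b/\pi^a$, where $g(\theta)=0$. These elements have the same minimal polynomial over $K$. By Hensel's lemma, $\rho$ is a power of an irreducible polynomial.

Take $K'=\kappa((z))$ and
$$g'=z^e\rho(t^b/z^a)\in\kappa[z,t].$$
As a polynomial in $t$, it is monic of degree $d$, with slope $a/b$ and residual polynomial $\rho$. Let $\gamma'$ be multiplication by $t$ on $V'=(K'[t]/g')^m$. Theorem 4.3 and Lemma 4.1 give
$$\mathcal J(\gamma)=\mathcal J(\gamma').$$

We now exchange the roles of $z$ and $t$. The polynomial $g'/\rho(0)$ is monic of degree $e$ in $z$, and it reduces to $z^e$ modulo $t$. By Weierstrass division,
$$B:=\kappa[[z,t]]/(g')=\kappa[[z]][t]/(g')=\kappa[[t]][z]/(g').$$
Since $t^d\in zB$ and $z^e\in tB$, we have $B[1/z]=B[1/t]$. Hence
$$V'=B[1/z]^m=\big(\kappa((t))[z]/g'\big)^m.$$

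The $t$-stable $\kappa[[z]]$-lattices in $V'$ are the same as the $z$-stable $\kappa[[t]]$-lattices. Both are the finitely generated $B$-submodules that generate $V'$ over $B[1/z]$. For such a lattice $L$, the Jordan type of $t$ on $L/zL$ is the type of the $\kappa[[t]]$-module $L/zL$. Thus
$$\mathcal J(\gamma')=\mathcal S(z),$$
where $z$ is regarded as a $\kappa((t))$-linear operator on $V'$.

This operator has $m$ nontrivial invariant factors, all equal to $g'/\rho(0)$. As a polynomial in $z$, this has $e$ roots counted with multiplicity, each of $t$-adic valuation $b/a=d/e$. By (2.1), $D(z)=D$. Theorem C(a) gives $\mathcal S(z)=\mathcal P(D)$. ∎

## 6. Proofs of Theorems A and B

Fix $A_0$ with Weil polynomial $f$. For every prime $\ell$, including $p$, put $T_\ell(A)=\varprojlim A[\ell^r](\bar k)$ and $V_\ell=T_\ell(A_0)\otimes\mathbb Q_\ell$.

We recall some standard facts; see [Ta] and [R3, §2]. The Frobenius $F$ acts semisimply on $V_\ell$. Its characteristic polynomial is $f$ if $\ell\ne p$. If $\ell=p$, it is the factor of $f$ whose roots are the $p$-adic unit roots of $f$. The $\ell$-primary part of $A(k)$ is isomorphic to $T_\ell(A)/(1-F)T_\ell(A)$.

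An isogeny $A_0\to A$ identifies $T_\ell(A)$ with an $F$-stable lattice in $V_\ell$. Conversely, let $F$-stable lattices $L_\ell\subset V_\ell$ be given for finitely many $\ell$. After scaling, assume $L_\ell\supset T_\ell(A_0)$. Then $\bigoplus L_\ell/T_\ell(A_0)$ is a finite Galois-stable subgroup of $A_0(\bar k)$, so it defines an étale subgroup scheme over $k$. The quotient $A$ has $T_\ell(A)\cong L_\ell$ at the given primes, and its other Tate modules are unchanged. So both theorems reduce to statements about stable lattices, one prime at a time.

**Proof of Theorem A.** The operator $1-F$ is invertible on $V_\ell$, since $f(1)\ne0$. By Theorem C(a), the possible types of the $\ell$-primary part of $A(k)$ form the set $\mathcal P(D(1-F))$.

For $\ell\ne p$, we have $D(1-F)=D_\ell$. For $\ell=p$, the list $D_p$ has additional entries from the nonunit roots $\alpha_i$. These have weight $v_p(1-\alpha_i)=0$, so by Proposition 1.1(2) they do not change $\mathcal P$. If $\ell\nmid f(1)$, all weights vanish and $\mathcal P(D_\ell)$ contains only the empty partition. Hence only finitely many lattices need to be prescribed. ∎

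**Proof of Theorem B.** We follow the reduction in [R4, §2]. The ring $\mathbb Z_\ell[F]\subset\operatorname{End}V_\ell$ is a product of complete local rings $R_\phi$, indexed by the irreducible factors $\phi$ of $f\bmod\ell$. Accordingly $V_\ell=\bigoplus V_\phi$, and the stable lattices are the direct sums of stable lattices in the $V_\phi$.

Fix $\phi$ and a monic lift $\tilde\phi$. By Hensel's lemma, $\tilde\phi$ has a root $\omega\in R_\phi$ congruent to $F$ modulo the maximal ideal. Then $O=\mathbb Z_\ell[\omega]$ is the ring of integers of an unramified extension $K/\mathbb Q_\ell$ of degree $\deg\phi$.

Put $\gamma=F-\omega$. It is $K$-linear and topologically nilpotent on $V_\phi$, and $R_\phi=O[\gamma]$. So the $F$-stable $\mathbb Z_\ell$-lattices $L\subset V_\phi$ are the $\gamma$-stable $O$-lattices. Since $\phi$ is separable, $\tilde\phi(F)$ is $\gamma$ times a unit of $R_\phi$. Comparing kernels of powers, we see that
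$$L/\ell L\cong\bigoplus_j\mathbb F_\ell[t]/(\phi^{\mu_j})$$
exactly when $\gamma$ has Jordan type $\mu$ on $L/\ell L$ over $O/\ell O$.

We have $V_\phi=\bigoplus_{\phi_i=\phi}(\mathbb Q_\ell[t]/f_i)^{m_i}$. The field $\mathbb Q_\ell[t]/f_i$ has degree $d_i$ over $K$ and is generated by $\gamma$. Let $g_i\in O[t]$ be the minimal polynomial of $\gamma$ in this field. The $g_i$ are distinct, because $F=\omega+\gamma$ and the $f_i$ are distinct. So the blocks of $\gamma$ are the pairs $(g_i,m_i)$.

Finally, $v_\ell(g_i(0))=d_i\,v_\ell(\tilde\phi(\alpha_i))$. Hence $D^\vee(\gamma)=D_\phi$, and Theorem C(b) finishes the proof. ∎

## 7. Examples

**Surfaces.** Let $D=((a_1,1),(a_2,1),(a_3,2))$ with $a_1\le a_2$. This is the case $f=P\cdot(t\pm\sqrt q)^2$ with three distinct roots. The inequalities (1.1) with $r_3\in\{0,2\}$ are Newton–Hodge inequalities. Those with $r_3=1$ become
$$\mu_3\le a_3,\qquad \mu_2+\mu_4\le a_1+a_3,\qquad \mu_2\ge a_3 .$$
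These are exactly the three additional conditions found by Rybakov [R3, Theorem 5.1(3)].

**A class of fourfolds.** The polynomial $P=t^4-2t^2+9$ is the Weil polynomial of an ordinary abelian surface over $\mathbb F_3$. Take $f=P^2$ and $\ell=2$. Since $P(1+t)=t^4+4t^3+4t^2+8$, every root $\alpha$ has $v_2(1-\alpha)=3/4$.

For Theorem A, the list consists of four copies of $(3/4,2)$. The projections onto the four planes parallel to the faces of a regular tetrahedron sum to $\frac83I_3$. So $(2,2,2)\in\mathcal P(D_2)$, and some fourfold in the class has $A(\mathbb F_3)\cong(\mathbb Z/4)^3$. This group is not a product of two groups of order $P(1)=8$.

For Theorem B, we have $\phi=t-1$, $d=4$ and $e=3$, so the list consists of three copies of $(4/3,2)$. Evaluating (1.1) leaves the partitions of $8$ with at most six parts and $\mu_1+\mu_5+\mu_6\le4$. Thus exactly eleven group schemes occur as $A[2]$. Their Frobenius Jordan types are
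$$44,\ 431,\ 422,\ 4211,\ 332,\ 3311,\ 3221,\ 32111,\ 2222,\ 22211,\ 221111 .$$
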